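\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,microtype,mathtools,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\eqdef}{\coloneqq}

\title{A Short Proof of the Berry--Esseen Theorem\\ for Cross-Validation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Austern and Zhou showed that the cross-validated risk of a stable estimator is approximately normal around its expectation, with an error bound in Wasserstein distance that is valid for any number of folds. We give a short proof of their theorem. One weighted Cauchy--Schwarz inequality, applied to each Hoeffding component, compares the cross-validated risk with a sum of independent variables, and the classical Berry--Esseen bound does the rest. The argument covers uneven folds, needs fewer hypotheses and gives explicit constants. We also recover the companion bound for the train-test split. Examples show that the original statement needs three corrections; in particular, the variance of the split risk must be changed when there are more than two folds.
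\end{abstract}

\tableofcontents

\section{Introduction}

Consider $n$ independent and identically distributed (i.i.d.) observations, divided into $K$ folds. Let $h_i$ be the loss, at the $i$th observation, of the model fitted without the fold of that observation. The cross-validated risk is the average of $h_1,\dots,h_n$. These terms are dependent, because each observation is tested once and also helps to train $K-1$ models.

The main theorem of Austern and Zhou \cite[Theorem 3]{AZ} bounds the Wasserstein distance between this average, centered at its expectation and rescaled, and a normal law of variance $\sigma_1^2+\sigma_2^2+2\rho$. The three terms come from testing, from training, and from the covariance between the two. The theorem also gives a bound for a single train-test split. Its proof applies Stein's method directly to the dependent sum, which calls for long estimates of mixed third moments and of a random variance.

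Our proof rests on one observation. Take the Hoeffding component of $\sum_i h_i$ indexed by a set $A$ of $k\ge2$ observations. Only $k$ of the losses have their test point in $A$, and the others contribute only through the risk of the fitted model. Give weight $k-1$ to the former and weight $n\binom k2$ to the latter. The reciprocals of the weights sum to at most $3$, so the Cauchy--Schwarz inequality loses only a constant. Moreover, these are exactly the weights with which $A$ is counted by sums of squared second differences, which stability controls. The resulting inequality, Proposition~\ref{prop:main}, makes no reference to folds. It bounds the whole nonlinear part of the cross-validated risk, and it also gives the two estimates needed to identify the variance.

We state the theorem in Section~\ref{sec:results}, justify the corrections in Section~\ref{sec:examples}, and give the proofs in Section~\ref{sec:proofs}. The only normal approximation result we import is the one for sums of independent variables.

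\subsection{Related work}

Stability was used to bound the variance of cross-validation by Kale et al.\ \cite{KKV} and Kumar et al.\ \cite{KLVV}. Bayle et al.\ \cite{BBJM} proved a central limit theorem around the random average risk of the fitted models, by showing that the error is asymptotically linear. For the deterministic centering considered here, see also Li \cite{Li} for fixed $K$, and Kissel and Lei \cite{KL} for many models at once.

Two works are closest to ours. Lei \cite[Theorem 4.7]{Lei} simplified the central limit theorem of \cite{AZ} and weakened its hypotheses. He first linearizes around the random center, and then linearizes that center by two nested martingale decompositions. O'Connell and Speiser \cite{OS} compute the Hoeffding components of the cross-validated risk, separating the same two kinds of contribution as above, and obtain an exact variance identity and a central limit theorem. They also show, in their supplement, that the conditions of \cite{AZ} with a fixed number of folds make the higher components negligible. Both works take $K$ to divide $n$, and both of these results are limit theorems.

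The plan of linearizing, and the use of the Hoeffding decomposition in this problem, are therefore not new. The simplification is that a single inequality replaces Lei's three estimates, and that no component of order two or more is ever computed. We thereby reach the full quantitative theorem, for all $K$ and for uneven folds. The two halves of Proposition~\ref{prop:main} have known counterparts. The first is a form of \cite[Theorem 2]{BBJM} and of the second moment bound in \cite{BKZ}. The second is a second-order Efron--Stein inequality, as in \cite{BGS}. Counting Hoeffding components in this way goes back to Efron and Stein \cite{ES}.

\section{Main results}\label{sec:results}

\subsection{Notations and preliminaries}

Fix integers $2\le K\le n$. Every object below may depend on $n$, so triangular arrays are included. Let $X_0,X_1,\dots,X_n$ be i.i.d., and put $X=(X_1,\dots,X_n)$. The folds $B_1,\dots,B_K$ partition $[n]=\{1,\dots,n\}$, and their sizes differ by at most one. We write $B(i)$ for the fold containing $i$, and $l_i=n-\abs{B(i)}$ for the corresponding training size. The set $N$ of training sizes has at most two elements.

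For $l\in N$, let $f_l$ be an estimator based on $l$ observations, and let $\calL$ be a real-valued loss. All maps are measurable. Set
\[
R(f)\eqdef\EE\,\calL(X_0,f),\qquad
\bar\calL_l(x)\eqdef\EE\,\calL\bigl(x,f_l(X_{1:l})\bigr),\qquad
R_l\eqdef\EE\,\bar\calL_l(X_0).
\]
With $h_i\eqdef\calL\bigl(X_i,f_{l_i}(X_{[n]\setminus B(i)})\bigr)$, the two risk estimates and the centering are
\[
\hat R_{\cv}\eqdef\frac1n\sum_{i\le n}h_i,\qquad
\hat R_{\spl}\eqdef\frac Kn\sum_{i\in B_1}h_i,\qquad
\overline R\eqdef\EE\hat R_{\cv}=\frac1n\sum_{i\le n}R_{l_i}.
\]

Let $\nabla_jF$ be $F$ minus its value after $X_j$ is replaced by an independent copy $X_j'$. Define
\begin{gather*}
\beta_1^l\eqdef\nabla_1\calL\bigl(X_0,f_l(X_{1:l})\bigr),\qquad
\beta_2^l\eqdef\nabla_2\beta_1^l,\qquad
r_l(X_1)\eqdef\EE[\beta_1^l\mid X_1],\\
v_l\eqdef\EE\Var\bigl[\calL(X_0,f_l(X_{1:l}))\mid X\bigr].
\end{gather*}
We write $\norm\cdot_p$ for the $L_p$ norm, and $\norm\cdot$ when $p=2$. A function of one observation is normed under the law of $X_1$. With maxima taken over $l,l'\in N$, put
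\begin{align*}
\calS&\eqdef\max\norm{\calL(X_0,f_l(X_{1:l}))}_4, &
\calS_R&\eqdef n\max\norm{\EE[\beta_1^l\mid X]}_4,\\
\epsilon_\Delta&\eqdef\sqrt n\max\norm{\beta_1^l}, &
\epsilon_R&\eqdef n^{3/2}\max\norm{\EE[\beta_2^l\mid X]},\\
\epsilon_d&\eqdef n\max\norm{r_l-r_{l'}}. &&
\end{align*}
Finally, let $\sigma_1,\sigma_2\ge0$, $\rho$ and $\epsilon_\sigma$ be real numbers such that, for all $l,l'\in N$, each of
\begin{equation}\label{eq:sigma}
\abs{v_l-\sigma_1^2},\qquad
\abs{l\Var R(f_l(X_{1:l}))-\sigma_2^2},\qquad
\abs{l\Cov(\bar\calL_{l'}(X_1),r_l(X_1))-\rho}
\end{equation}
is at most $\epsilon_\sigma$. We use the abbreviations
\[
M\eqdef\calS+\calS_R,\qquad
\epsilon\eqdef\epsilon_\Delta+\epsilon_R,\qquad
\eta\eqdef\epsilon^2+\calS_R\epsilon_d+\epsilon_\sigma .
\]
The Wasserstein distance $d_W(U,V)$ is the supremum of $\abs{\EE\phi(U)-\EE\phi(V)}$ over $1$-Lipschitz functions $\phi$. Throughout, $Z$ is a standard normal variable independent of everything else.

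\subsection{The Berry--Esseen bounds}

\begin{theorem}\label{thm:main}
Assume the following.
\begin{itemize}
\item[$H_0$.] Each $f_l$ is a symmetric function of its arguments.
\item[$H_1$.] $\calS<\infty$.
\end{itemize}
\emph{(a)} If $\sigma_{\cv}^2\eqdef\sigma_1^2+\sigma_2^2+2\rho$ is positive, then
\begin{align}
d_W\Bigl(\sqrt n(\hat R_{\cv}-\overline R),\,\calN(0,\sigma_{\cv}^2)\Bigr)
&\le 2\epsilon+\frac1{\sigma_{\cv}}\Bigl(\frac{8M^2}{\sqrt n}+20\eta\Bigr)\label{eq:explicit}\\
&\le C_1\Bigl\{\epsilon(\epsilon+M)+\frac{M^3}{\sqrt n}+\calS_R\epsilon_d+\epsilon_\sigma\Bigr\},\label{eq:cv}
\end{align}
where $C_1$ depends only on $\sigma_{\cv}$.

\noindent\emph{(b)} If $\sigma_1>0$ and $\sigma_{\spl}^2\eqdef\sigma_1^2+\sigma_2^2/(K-1)$, then
\begin{multline}\label{eq:split}
d_W\Bigl(\sqrt{n/K}\,(\hat R_{\spl}-R_{n-\abs{B_1}}),\,\calN(0,\sigma_{\spl}^2)\Bigr)\\
\le C_2\Bigl\{\sqrt{\frac Kn}\,\calS M^2
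+\Bigl(\epsilon_\Delta+\frac{\epsilon_R}{\sqrt K}\Bigr)\frac{\calS_R}{\sqrt K}
+\epsilon_\Delta^2+\epsilon_\sigma\Bigr\},
\end{multline}
where $C_2$ depends only on $\sigma_1$ and $\sigma_2$.
\end{theorem}

\begin{remark}
The right-hand sides of \eqref{eq:cv} and \eqref{eq:split} are no larger than those of \cite[Theorem 3]{AZ}. Indeed, that theorem measures $\epsilon_\Delta,\epsilon_R,\epsilon_d$ in $L_4$, takes suprema over $n$ in $\calS$ and $\calS_R$, and has further nonnegative terms involving $n\norm{\beta_2^l}_4$, on which we make no assumption. Its hypotheses give $M=O(1)$ and $\epsilon\to0$. If also $\epsilon_d,\epsilon_\sigma\to0$, then \eqref{eq:cv} tends to zero for every sequence $K=K_n$, and \eqref{eq:split} does when $K_n=o(n)$.
\end{remark}

\section{Counter-examples and remarks on conditions}\label{sec:examples}

Theorem~\ref{thm:main} departs from the statement in the arXiv version of \cite{AZ} in three places, and in each of them the literal statement is false. To see this, let the $X_i$ be uniform on $\{-1,1\}$, and take
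\[
\calL(x,y)=\alpha x+y,\qquad f_l(x_{1:l})=\frac\gamma l\sum_{i\le l}x_i+c_l,
\]
with $\alpha,\gamma,c_l$ bounded. Then $\beta_1^l=\gamma(X_1-X_1')/l$ and $\beta_2^l=0$, so all the hypotheses of \cite{AZ} hold. Also $\epsilon_d=O(\abs\gamma/n)$, and the choice $(\sigma_1^2,\sigma_2^2,\rho)=(\alpha^2,\gamma^2,\alpha\gamma)$ gives $\epsilon_\sigma=0$.

\paragraph{The variance of the split risk.}
It is given in \cite{AZ} as $\sigma_1^2+\sigma_2^2$, which agrees with ours when $K=2$. Take $\alpha=\gamma=1$, $c_l=0$ and a fixed $K\ge3$. The bound tends to zero, but the rescaled split risk converges to $\calN(0,1+1/(K-1))$ and not to $\calN(0,2)$.

\paragraph{The centering for uneven folds.}
The center in \cite{AZ} is described as the expectation, but is written as $K^{-1}\sum_jR_{n-\abs{B_j}}$. This equals $\overline R$ when $K$ divides $n$. In general the two differ by at most $K\calS/n$, so (a) holds for that center after adding $K\calS/\sqrt n$. Some such term is needed. For $\alpha=1$, $\gamma=0$, $c_l=(-1)^l$, $n=3k$ and $K=2k$, the two centers differ by $1/3$.

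\paragraph{The dependence on the variances.}
Take $\gamma=c_l=0$. Both distances are proportional to $\abs\alpha$ and both bounds to $\abs\alpha^3$, so the constants must depend on the limiting variance. Next take $\alpha=n^{-1/8}$, $K=2$ and $\sigma_1=\sigma_2=\rho=0$, so that $\epsilon_\sigma=n^{-1/4}$. Both distances have order $n^{-1/8}$ while both bounds are $O(n^{-1/4})$, so positivity cannot be dropped.

In (b) it is not enough that $\sigma_2>0$. The same orders arise with $\gamma=\sigma_2=1$ and $K=\lfloor n^{1/4}\rfloor$, if $f_l$ averages a second, independent sign attached to each observation. Convergence itself survives in all the degenerate cases; see Remark~\ref{rem:zero}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary propositions}

Let $E_j$ be the operator that integrates out $X_j$, and let $D_j=\mathrm{Id}-E_j$. These are commuting orthogonal projections on the square-integrable functions of $X$. Expanding $\prod_j(D_j+E_j)$ shows that the operators
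\[
P_A\eqdef\prod_{j\in A}D_j\prod_{j\notin A}E_j,\qquad A\subset[n],
\]
are mutually orthogonal projections with sum $\mathrm{Id}$. This is the Hoeffding decomposition \cite{Hoe}. The operator $D_j$ keeps the components with $j\in A$, and $E_j$ keeps the others. In particular $\Var F\le\sum_j\norm{D_jF}^2$, which is the Efron--Stein inequality. We write
\[
F=\EE F+\Pi F+QF,\qquad
\Pi F\eqdef\sum_j\bigl(\EE[F\mid X_j]-\EE F\bigr),\qquad
Q\eqdef\sum_{\abs A\ge2}P_A .
\]
Here $\Pi=\sum_jP_{\{j\}}$ is H\'ajek's projection \cite{Haj}.

\begin{prop}\label{prop:main}
For any $J\subset[n]$ and any square-integrable functions $(F_i)_{i\in J}$ of $X$,
\[
\norm[\Big]{Q\sum_{i\in J}F_i}^2
\le3\sum_{i\in J}\Bigl(\sum_{j\ne i}\norm{D_jD_iF_i}^2+\abs J\sum_{j<k}\norm{D_jD_kE_iF_i}^2\Bigr).
\]
\end{prop}

\begin{proof}
For $\abs A\ge2$, put $w_{i,A}=\abs A-1$ if $i\in A$, and $w_{i,A}=\abs J\binom{\abs A}2$ if $i\notin A$. The $i$th bracket equals $\sum_{\abs A\ge2}w_{i,A}\norm{P_AF_i}^2$: a set containing $i$ is counted once for each of its other elements, and a set avoiding $i$ is counted $\abs J$ times for each of its pairs. Since $\sum_{i\in J}1/w_{i,A}\le2+1$, the Cauchy--Schwarz inequality gives
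\[
\norm[\Big]{\sum_{i\in J}P_AF_i}^2\le3\sum_{i\in J}w_{i,A}\norm{P_AF_i}^2 .
\]
Sum over $A$.
\end{proof}

We use the classical Berry--Esseen theorem in the following form \cite{Gol}. If $L=\sum_i\xi_i$ is a finite sum of independent centered variables, with $\Var L=s^2>0$, then $d_W(L,sZ)\le s^{-2}\sum_i\EE\abs{\xi_i}^3$.

\begin{prop}\label{prop:be}
Let $L=\sum_i\xi_i$ be such a sum, with $s\ge0$, and let $\kappa=(\sum_i\EE\xi_i^4)^{1/2}$. For every $a>0$,
\begin{align}
a\,d_W(L,sZ)&\le2\kappa+4(s-a)^2,\label{eq:be1}\\
a\,d_W(L,aZ)&\le2\kappa+5\abs{s^2-a^2}.\label{eq:be2}
\end{align}
\end{prop}

\begin{proof}
By Cauchy--Schwarz, $\sum_i\EE\abs{\xi_i}^3\le s\kappa$. Hence $d_W(L,sZ)\le\kappa/s$, which proves \eqref{eq:be1} when $s\ge a/2$. Otherwise $a\,d_W(L,sZ)\le2as\le a^2\le4(s-a)^2$. For \eqref{eq:be2}, use $d_W(sZ,aZ)\le\abs{s-a}$ and note that both $a\abs{s-a}$ and $(s-a)^2$ are at most $\abs{s^2-a^2}$.
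\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for the cross-validated risk}

\paragraph{Linearization.}
The variable $E_ih_i$ is the risk of the model tested on $X_i$, and $h_i$ does not depend on the other members of $B(i)$. For distinct $j,k\notin B(i)$ and $l=l_i$, symmetry shows that $D_jh_i$, $D_jE_ih_i$ and $D_jD_kE_ih_i$ have the laws of $\EE[\beta_1^l\mid X_0,X]$, $\EE[\beta_1^l\mid X]$ and $\EE[\beta_2^l\mid X]$ respectively. Therefore, for all $j\ne i$ and $k\ne j$,
\[
\norm{D_jD_ih_i}^2\le\epsilon_\Delta^2/n,\qquad
\norm{D_jD_kE_ih_i}^2\le\epsilon_R^2/n^3 .
\]
Apply Proposition~\ref{prop:main} to the whole family $(h_i)$, and then, with $J=\{i\}$, to $D_ih_i$ and to $E_ih_i$. This gives
\begin{equation}\label{eq:Q}
\norm[\Big]{Q\sum_{i\le n}h_i}^2\le3n\epsilon^2,\qquad
\norm{QD_ih_i}^2\le3\epsilon_\Delta^2,\qquad
\norm{QE_ih_i}^2\le3\epsilon_R^2/n .
\end{equation}
With $g_l\eqdef\bar\calL_l-R_l$, the linear parts are
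\begin{equation}\label{eq:Pi}
\Pi D_ih_i=g_{l_i}(X_i),\qquad \Pi E_ih_i=\sum_{j\notin B(i)}r_{l_i}(X_j).
\end{equation}
Since $j\notin B(i)$ if and only if $i\notin B(j)$, we conclude that $\sqrt n(\hat R_{\cv}-\overline R)$ is within $2\epsilon$ in $L_2$ of
\[
L\eqdef\frac1{\sqrt n}\sum_{i\le n}(g_{l_i}+t_i)(X_i),\qquad
t_i\eqdef\sum_{j\notin B(i)}r_{l_j}.
\]
The terms of $L$ are independent and centered. Jensen's inequality gives $\norm{g_l}\le\calS$, $\norm{g_l}_4\le2\calS$ and $\norm{r_l}_4\le\calS_R/n$. In the notation of Proposition~\ref{prop:be}, it follows that $s\le M$ and $\kappa\le4M^2/\sqrt n$.

\paragraph{The variance.}
We estimate the three parts of
\[
s^2=\frac1n\sum_{i\le n}\bigl(\norm{g_{l_i}}^2+\norm{t_i}^2+2\langle g_{l_i},t_i\rangle\bigr).
\]
For $l=l_i$, Pythagoras' theorem and \eqref{eq:Pi} give
\[
v_l=\norm{g_l}^2+\norm{QD_ih_i}^2,\qquad
l\Var R(f_l(X_{1:l}))=\norm{lr_l}^2+l\norm{QE_ih_i}^2 .
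\]
The sum $t_i$ has $l$ terms, so $\norm{t_i-lr_l}\le\epsilon_d$, and both $\norm{t_i}$ and $\norm{lr_l}$ are at most $\calS_R$. By \eqref{eq:sigma} and \eqref{eq:Q},
\[
\abs[\big]{\norm{g_{l_i}}^2-\sigma_1^2}\le3\epsilon_\Delta^2+\epsilon_\sigma,\qquad
\abs[\big]{\norm{t_i}^2-\sigma_2^2}\le3\epsilon_R^2+2\calS_R\epsilon_d+\epsilon_\sigma .
\]
The cross term
\[
\frac1n\sum_{i\le n}\langle g_{l_i},t_i\rangle
=\frac1n\sum_{j\le n}\frac1{l_j}\sum_{i\notin B(j)}l_j\langle g_{l_i},r_{l_j}\rangle
\]
is an average of numbers lying within $\epsilon_\sigma$ of $\rho$. Altogether $\abs{s^2-\sigma_{\cv}^2}\le4\eta$, and \eqref{eq:be2} with $a=\sigma_{\cv}$ proves \eqref{eq:explicit}.

To deduce \eqref{eq:cv}, suppose first that $M\ge\sigma_{\cv}/2$, and multiply the terms $\epsilon$ and $M^2$ in \eqref{eq:explicit} by $2M/\sigma_{\cv}\ge1$. In the opposite case $s<\sigma_{\cv}/2$, which forces $\sigma_{\cv}^2\le6\eta$. Then $M^2\le2\eta$ and $2\epsilon\le(\epsilon^2+\sigma_{\cv}^2)/\sigma_{\cv}\le7\eta/\sigma_{\cv}$. \qed

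\subsection{Proof of Theorem~\ref{thm:main} for the split risk}

Linearizing as above would give a bound of first order in $\epsilon_\Delta$, whereas \eqref{eq:split} is of second order. We gain the extra order by conditioning on the training sample and using a standard Gaussian smoothing argument.

\begin{prop}\label{prop:smooth}
Let $U,U',\tau$ be square-integrable and jointly independent of $Z$, with $\EE U=\EE U'=0$, $\tau\ge0$ and $a\eqdef\norm\tau>0$. Put $\delta=\norm{U-U'}+\norm{\tau-a}$. Then, for an absolute constant $C$,
\[
a\,d_W(U+\tau Z,\,U'+aZ)\le C\delta\,(\delta+\norm{U'}).
\]
\end{prop}

\begin{proof}
Let $\phi$ be $1$-Lipschitz, and set $\psi(u,t)=\EE\phi(u+tZ)$. This function is $1$-Lipschitz in each variable. For $t>0$, differentiating the Gaussian density shows that each second derivative of $\psi$ has the form $t^{-2}\EE[(\phi(u+tZ)-\phi(u))H(Z)]$, where $H(z)$ is one of the centered polynomials $z^2-1$, $z^3-3z$, $z^4-5z^2+2$. The Hessian is thus bounded by $C/t$.

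Put $p_0=(0,a)$. For every $p$ in the open upper half-plane,
\[
\abs{\nabla\psi(p)-\nabla\psi(p_0)}\le C\abs{p-p_0}/a,
\]
by the Hessian bound if $\abs{p-p_0}\le a/2$, and because the gradient is bounded otherwise. Let $Y=(U-U',\tau-a)$, and integrate along the segment from $(U',a)$ to $(U,\tau)$:
\[
\abs{\psi(U,\tau)-\psi(U',a)-\nabla\psi(p_0)\cdot Y}\le C\abs Y\,(\abs Y+\abs{U'})/a .
\]
Now take expectations. Since $\EE\tau^2=a^2$, we have $\abs{\EE Y}=\abs{\EE\tau-a}=\norm{\tau-a}^2/(2a)$, and the claim follows.
\end{proof}

In the rest of the proof, $\lesssim$ hides constants that depend only on $\sigma_1$ and $\sigma_2$. Put $m=\abs{B_1}$, $l=n-m$ and $\mu=n/K$. Then $\abs{m-\mu}<1$, $\mu/2\le m\le2\mu$ and $l\ge n/3$. Fix $i\in B_1$ and write
\[
W\eqdef\frac1{\sqrt m}\sum_{j\in B_1}(h_j-R_l)=U+V,\qquad
U\eqdef\sqrt m\,(E_ih_i-R_l),\qquad
V\eqdef\frac1{\sqrt m}\sum_{j\in B_1}D_jh_j .
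\]
Given the training sample, $U$ is constant and $V$ is a sum of i.i.d.\ centered terms, of total variance $\tau^2\eqdef E_i(D_ih_i)^2$. Let $a\eqdef\norm\tau=\sqrt{v_l}$ and $U'\eqdef\Pi U$.

\paragraph{Two reductions.}
By \eqref{eq:sigma}, $\norm W^2=a^2+\norm U^2\lesssim1+\epsilon_\sigma$. Also $\sigma_1^2\le\calS^2+\epsilon_\sigma$, so $1\lesssim\calS^3+\epsilon_\sigma$. The statistic in \eqref{eq:split} equals $\sqrt{m/\mu}\,W+(m-\mu)R_l/\sqrt\mu$, so its $L_2$ distance from $W$ is at most
\[
(\norm W+\calS)/\sqrt\mu\lesssim\calS^3/\sqrt\mu+\epsilon_\sigma .
\]
It therefore suffices to treat $W$. If $\epsilon_\sigma>\sigma_1^2/2$, then $d_W(W,\sigma_{\spl}Z)\le\norm W+\sigma_{\spl}\lesssim\epsilon_\sigma$, and we are done. We may thus assume that $\sigma_1/\sqrt2\le a\le\calS$.

\paragraph{The perturbations.}
The Efron--Stein inequality gives $l\Var(E_ih_i)\le\calS_R^2$. The triangle inequality in the variable $X_i$ alone gives $\norm[\big]{\tau-\norm{g_l}}\le\norm{QD_ih_i}$, and hence the same bound for $\abs[\big]{a-\norm{g_l}}$. With \eqref{eq:Q} we obtain
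\[
\norm U\lesssim\calS_R/\sqrt K,\qquad
\norm{U-U'}\lesssim\epsilon_R/\sqrt K,\qquad
\norm{\tau-a}\lesssim\epsilon_\Delta .
\]
Let $\delta$ be as in Proposition~\ref{prop:smooth}. Both $\norm{U'}$ and $\norm{U-U'}$ are at most $\norm U$, so
\begin{equation}\label{eq:Gamma}
\Gamma\eqdef\delta(\delta+\norm{U'})\le3\delta\norm U+\norm{\tau-a}^2
\lesssim\Bigl(\epsilon_\Delta+\frac{\epsilon_R}{\sqrt K}\Bigr)\frac{\calS_R}{\sqrt K}+\epsilon_\Delta^2 .
\end{equation}

\paragraph{Three comparisons.}
First apply \eqref{eq:be1} to $V$, conditionally on the training sample. Here $s=\tau$, and $\EE\kappa\le\norm{D_ih_i}_4^2/\sqrt m\le4\calS^2/\sqrt m$. Hence
\[
d_W(W,\,U+\tau Z)\lesssim\calS^2/\sqrt m+\Gamma .
\]
Second, Proposition~\ref{prop:smooth} gives
\[
d_W(U+\tau Z,\,U'+aZ)\lesssim\Gamma .
\]
Third, write $aZ$ as a sum of $m$ i.i.d.\ normal variables. By \eqref{eq:Pi}, $U'+aZ$ is then a sum of independent centered variables with $\kappa^2\le m^2\calS_R^4/n^3+3\calS^4/m\le3M^4/m$. Its variance is
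\[
a^2+\frac ml\cdot l\Var(E_ih_i)-\norm{U-U'}^2 .
\]
Since $\abs{m/l-1/(K-1)}=\abs{mK-n}/(l(K-1))\le1/l$, this is within $2\epsilon_\sigma+3\calS_R^2/n+\Gamma$ of $\sigma_{\spl}^2$. As $\sigma_{\spl}\ge\sigma_1$, inequality \eqref{eq:be2} yields
\[
d_W(U'+aZ,\,\sigma_{\spl}Z)\lesssim M^2/\sqrt m+\Gamma+\epsilon_\sigma .
\]
Adding the three bounds, and using \eqref{eq:Gamma} and $1\lesssim\calS$, proves \eqref{eq:split}. \qed

\begin{remark}\label{rem:zero}
In Proposition~\ref{prop:be} we have $d_W(L,sZ)\le\min(\kappa/s,2s)\le\sqrt{2\kappa}$. Hence, for every $\sigma\ge0$,
\[
d_W(L,\sigma Z)\le\sqrt{2\kappa}+\abs{s^2-\sigma^2}^{1/2}.
\]
Suppose that $M=O(1)$ and $\epsilon,\epsilon_d,\epsilon_\sigma\to0$. Using this inequality in place of \eqref{eq:be2} shows that the distance in (a) tends to zero even when $\sigma_{\cv}=0$. The same is true in (b) when $\sigma_1=0$ and $K=o(n)$, because the first two comparisons can then be replaced by $\norm{W-(U'+aZ)}\le2a+\norm{U-U'}\to0$.
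\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} M.~Austern and W.~Zhou. Asymptotics of cross-validation. arXiv:2001.11111, 2020.

\bibitem{BBJM} P.~Bayle, A.~Bayle, L.~Janson and L.~Mackey. Cross-validation confidence intervals for test error. \emph{Advances in Neural Information Processing Systems} 33, 2020. arXiv:2007.12671.

\bibitem{BGS} S.~G. Bobkov, F.~G\"otze and H.~Sambale. Higher order concentration of measure. arXiv:1709.06838, 2017.

\bibitem{BKZ} O.~Bousquet, Y.~Klochkov and N.~Zhivotovskiy. Sharper bounds for uniformly stable algorithms. \emph{Conference on Learning Theory}, 2020. arXiv:1910.07833.

\bibitem{ES} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9:586--596, 1981.

\bibitem{Gol} L.~Goldstein. Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38:1672--1689, 2010.

\bibitem{Haj} J.~H\'ajek. Asymptotic normality of simple linear rank statistics under alternatives. \emph{Ann. Math. Statist.} 39:325--346, 1968.

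\bibitem{Hoe} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19:293--325, 1948.

\bibitem{KKV} S.~Kale, R.~Kumar and S.~Vassilvitskii. Cross-validation and mean-square stability. \emph{Innovations in Computer Science}, 2011.

\bibitem{KL} N.~Kissel and J.~Lei. Black-box model confidence sets using cross-validation with high-dimensional Gaussian comparison. arXiv:2211.04958, 2022.

\bibitem{KLVV} R.~Kumar, D.~Lokshtanov, S.~Vassilvitskii and A.~Vattani. Near-optimal bounds for cross-validation via loss stability. \emph{International Conference on Machine Learning}, 2013.

\bibitem{Lei} J.~Lei. A modern theory of cross-validation through the lens of stability. arXiv:2505.23592, 2025.

\bibitem{Li} J.~Li. Asymptotics of $K$-fold cross validation. \emph{J. Artificial Intelligence Res.} 78:491--526, 2023.

\bibitem{OS} N.~S. O'Connell and J.~L. Speiser. A theory of cross-validation variance. arXiv:2611.14463, 2026.

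\end{thebibliography}

\end{document}
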